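\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Correlations of the zeros of Euler products]{Correlations of the zeros of Euler products with a functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Euler products over the rational primes that have unitary local roots, satisfy a standard functional equation and the Riemann Hypothesis, and whose zeros have prescribed local statistics. Assuming a zero-free half-plane for $\zeta(s)$, we determine exactly which point processes occur when the coefficients at primes decay like a power. For every $n$ and $R$ we obtain one such function whose correlations up to order $n$ are exactly those of the GUE at distances up to $R$ mean spacings, with no condition on the Fourier transform of the test function.

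Assuming the Riemann Hypothesis for $\zeta(s)$, we also give examples whose coefficients at primes are asymptotically those of $\zeta(s)$. In one, pair correlation departs from the GUE immediately beyond the range of Rudnick and Sarnak. In another, no zero is simple. In large degree that range is therefore the largest that follows from these analytic properties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Montgomery \cite{Mo} showed in 1973 that, on the Riemann Hypothesis (RH), the ordinates of the zeros of $\zeta(s)$ satisfy
\begin{equation}\label{eq:pair}
\frac1{T\cL}\sum_{0<\gamma,\gamma'\le T}f\big(\cL(\gamma-\gamma')\big)\longrightarrow
\hat f(0)+\int_\R\min(|\alpha|,1)\hat f(\alpha)\,d\alpha,
\qquad \cL=\frac{d\log T}{2\pi},
\end{equation}
with $d=1$, provided that $\hat f(\alpha)=\int f(x)e^{-2\pi i\alpha x}dx$ is supported in $(-1,1)$. The right side is the value for the Gaussian Unitary Ensemble (GUE). Hejhal \cite{He} treated triples of zeros. Rudnick and Sarnak \cite{RS} treated correlations of every order for cuspidal $L$-functions of degree $d$, with Fourier support in $\sum|\xi_j|<2/d$. For pairs this is \eqref{eq:pair} with support in $(-1/d,1/d)$. The same limit is present in the recent work of Fazzari and Gerspach \cite{FG}.

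Heuristic arguments have no such limit. Bogomolny and Keating \cite{BK} obtained the correlations, with their lower order terms, from a truncated Euler product. Conrey and Snaith \cite{CS} derived the complete triple correlation from the ratios conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ}. Both procedures take an Euler product and a functional equation as their input, and Murty and Perelli \cite{MP} have formulated the pair correlation conjecture for the Selberg class \cite{Sel}. One would like to know whether these properties, together with RH, force the GUE law.

Lagarias and Rodgers \cite{LR} and Tao \cite{Tao} showed that the known correlations do not determine the GUE law. Their examples are point processes with no primes attached, so they leave this question open. Euler products with prescribed zeros were built by Seip \cite{Se} and by Bochkov and Romanov \cite{BR}, but these have no functional equation. Gonek's models \cite{Go} imitate the functional equation but lose the Euler product.

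We show that in large degree the answer is no, and that the Rudnick--Sarnak range is exactly where these properties stop determining pair correlation. The same construction gives individual Euler products with a functional equation whose correlations can be evaluated with no restriction on Fourier support, and these can be made to agree with the GUE. We do not prove the GUE law for $\zeta(s)$ or for any automorphic $L$-function. Our examples are not automorphic, and we do not claim that they are primitive.

The construction treats the explicit formula as an equation in which both the zeros and the coefficients are unknown. At height $t$, frequencies above $C\log t$ can be supplied by the primes, which are dense there. Frequencies below $C\log t$ can be supplied by moving the zeros, which are dense if $d$ is much larger than $C$. A fixed point theorem makes the two adjustments consistent. Replacing a continuous density by primes is an idea from \cite{DMV,Se}. Working with the explicit formula in place of the $L$-function follows Booker \cite{Bo}. A similar count of densities underlies the work of Kulikov, Nazarov and Sodin \cite{KNS} on Fourier uniqueness.

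\section{The zeros}

\subsection{Results}

By an \emph{$L$-function of degree $d$} we mean a Dirichlet series with real coefficients
\begin{equation}\label{eq:euler}
F(s)=\sum_{n\ge1}\frac{a(n)}{n^s}=\prod_p\prod_{j=1}^d\Big(1-\frac{\alpha_j(p)}{p^s}\Big)^{-1},\qquad |\alpha_j(p)|=1,
\end{equation}
such that, for some positive integer $q$,
\begin{equation}\label{eq:fe}
\Gamma_{q,d}(s)F(s)=\Gamma_{q,d}(1-s)F(1-s),\qquad
\Gamma_{q,d}(s)=q^{s/2}\big(\pi^{-s/2}\Gamma(s/2)\big)^d,
\end{equation}
and $s(s-1)\Gamma_{q,d}(s)F(s)$ is entire of order one. Such functions belong to the Selberg class. By the zeros of $F$ we mean those of $\Gamma_{q,d}F$.

We call $F$ \emph{lacunary} if $a(p)\ll p^{-\delta}$ for some $\delta>0$, and \emph{zeta-like} if $a(p)=1+O(p^{-\delta})$. A zeta-like function satisfies
\begin{equation}\label{eq:normal}
\sum_{p\le x}\frac{a(p)^2\log^2p}{p}\sim\frac12\log^2x .
\end{equation}
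This is the consequence of cuspidality that is used in \cite{RS}. A lacunary function does not satisfy \eqref{eq:normal}, and so it does not obey the normality conjecture of \cite{Sel}.

Put
\[
\omega(t)=\frac1\pi\Re\frac{\Gamma_{q,d}'}{\Gamma_{q,d}}(\tfrac12+it),\qquad
\vartheta(t)=\int_0^t\omega(u)\,du .
\]
If $F$ satisfies RH, its unfolded zeros are the numbers $\tilde\gamma=\vartheta(\gamma)$, counted with multiplicity. For a non-negative, compactly supported Lipschitz function $g$, let
\[
A_F(g;Y)=\frac1Y\int_0^Y\exp\Big(-\sum_\gamma g(\tilde\gamma-y)\Big)dy .
\]
For a stationary point process $\cP$, in which multiple points are allowed, let $A_\cP(g)=\mathbb E\exp(-\sum_{x\in\cP}g(x))$. We say that $F$ has \emph{local law} $\cP$ if $A_F(g;Y)\to A_\cP(g)$ as $Y\to\infty$ for all $g$. This means that the zeros near a random height converge in distribution to $\cP$.

Let $0<\theta\le1$. We say that $\cP$ has \emph{gap} $\theta$ if $\sum_{x\in\cP}k(x)=\int k$ almost surely, for each Schwartz function $k$ with $\hat k$ supported in $(-\theta,\theta)$. These are the stealthy processes of density one studied in \cite{GL}.

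The first two theorems assume that
\begin{equation}\label{eq:Q}
\zeta(s)\ne0\quad\text{for}\quad\Re s>7/8 .
\end{equation}
A proof of \eqref{eq:Q} is given in the preprint \cite{OA}, and proofs of RH have been announced (see the references in \cite{FG}). We keep both as stated hypotheses.

\begin{theorem}\label{th:class}
Assume \eqref{eq:Q}. A stationary point process is the local law of a lacunary $L$-function satisfying RH if and only if it has a gap. A process with gap $\theta$ occurs in every degree $d\ge C/\theta$, where $C$ is absolute. A process that occurs in degree $d$ has gap $1/d$.
\end{theorem}

Write $S(x)=\sin(\pi x)/(\pi x)$.

\begin{theorem}\label{th:gue}
Assume \eqref{eq:Q}, and let $n\ge2$ and $R>0$. There is an entire $L$-function satisfying RH such that, for $2\le k\le n$,
\[
\lim_{Y\to\infty}\frac1Y\sideset{}{^*}\sum_{0<\tilde\gamma_1,\dots,\tilde\gamma_k\le Y}f(\tilde\gamma_1,\dots,\tilde\gamma_k)
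=\int_{\R^{k-1}}f(x_1,\dots,x_k)\det_{k\times k}S(x_i-x_j)\Big|_{x_1=0}dx_2\cdots dx_k
\]
for every continuous, translation invariant $f$ that vanishes when $\max|x_i-x_j|\ge R$. The star indicates distinct indices.
\end{theorem}

The function in Theorem \ref{th:gue} is lacunary, and its degree depends on $n$ and $R$. The sine process has no gap, so no lacunary function can work for all $n$ and $R$.

\begin{theorem}\label{th:sharp}
Assume RH for $\zeta(s)$. There is an absolute constant $d_0$ such that the following hold.
\begin{enumerate}
\item[(i)] For every $d\ge d_0$ and $\epsilon>0$ there is a zeta-like $L$-function of degree $d$, satisfying RH, for which \eqref{eq:pair} is false for some even Schwartz function $f$ with $\hat f$ supported in $|\alpha|<(1+\epsilon)/d$.
\item[(ii)] For every $d\ge d_0$ there is a zeta-like $L$-function of degree $d$, satisfying RH, all of whose zeros have even order.
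\item[(iii)] Let $\cP$ be any ergodic stationary process of intensity one, and let $g_1,\dots,g_r$ and $\epsilon>0$ be given. There is a zeta-like $L$-function $F$, satisfying RH, with $|A_F(g_i;Y)-A_\cP(g_i)|<\epsilon$ for all $i$ and all large $Y$.
\end{enumerate}
\end{theorem}

By (i), the range in \cite{RS} cannot be enlarged for $d\ge d_0$ by any argument that uses only \eqref{eq:euler}, \eqref{eq:fe}, \eqref{eq:normal} and RH. By (iii), these properties allow statistics arbitrarily close to Poisson, to the orthogonal or symplectic ensembles, or to the Alternative Hypothesis.

\subsection{From the explicit formula to an Euler product}

Fix $d\ge5$. By Stirling's formula, $\omega$ is holomorphic for $|\Im t|<1/2$, and for $|\Im t|\le1/4$ we have
\begin{equation}\label{eq:omega}
\omega(t)=\frac1{2\pi}\log\big(q(2+|t|)^d\big)+O_d(1),\qquad\omega'(t)\ll_d1 .
\end{equation}
We always take $q$ large, so that $\vartheta$ is an odd increasing bijection of $\R$.

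Let $b=(b_p)$ be real, with $|b_p|\le\frac12p^{-\delta}$, and put
\[
F_b(s)=\prod_p\big(1-b_pp^{-s}-b_pp^{-(d-1)s}+p^{-ds}\big)^{-1}.
\]
This has the form \eqref{eq:euler} with $a(p)=b_p$. Indeed, at $p^{-s}=e^{i\phi}$ the local polynomial is $2e^{id\phi/2}$ times $\cos(d\phi/2)-b_p\cos((d-2)\phi/2)$. The latter alternates in sign at $\phi=2\pi j/d$ for $0\le j\le d$, so all $d$ roots lie on the unit circle.

The power sums $s_k(p)=\sum_j\alpha_j(p)^k$ are polynomials in $b_p$, with $s_2(p)=b_p^2$ and $|s_k(p)|\le d$. Hence
\[
Q_b(t)=-\frac1\pi\sum_p\sum_{k\ge2}\frac{s_k(p)\log p}{p^{k/2}}\cos(kt\log p)
\]
satisfies $Q_b,Q_b'\ll_{d,\delta}1$, and $Q_b(t)$ is continuous under termwise convergence of $b$.

A \emph{test function} is $h(t)=\int g(u)e^{iut}du$ with $g\in C_c^\infty(\R)$ even. Identities between even distributions will mean equality on all test functions. Define the distribution $\Phi(b)$ by
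\[
\langle\Phi(b),h\rangle=-2\sum_p\frac{b_p\log p}{\sqrt p}\,g(\log p).
\]

\begin{lemma}\label{le:explicit}
Let $\mu$ be an even, integer-valued signed measure with no mass at $0$, such that $|\mu|([t,t+1])\ll\log(2+|t|)$. If
\begin{equation}\label{eq:ef}
\mu=\omega+\Phi(b)+Q_b,
\end{equation}
then, for some constant $C\ne0$,
\[
\Gamma_{q,d}(s)F_b(s)=C\prod_{\gamma>0}\Big(1+\frac{(s-\frac12)^2}{\gamma^2}\Big)^{\mu(\{\gamma\})}.
\]
In particular, if $\mu\ge0$ then $F_b$ is an entire $L$-function that satisfies RH, and $\mu$ counts its ordinates.
\end{lemma}

\begin{proof}
Let $z>1$. Truncating and mollifying $e^{-z|u|}$ gives test functions with $g\ll e^{-z|u|}$ and $h\ll(1+t^2)^{-1}$ uniformly. By dominated convergence, \eqref{eq:ef} applies to $g=e^{-z|u|}$ and $h=2z/(z^2+t^2)$. The term $\langle\omega,h\rangle$ is a Poisson integral, and we obtain
\[
\sum_{\gamma>0}\mu(\{\gamma\})\frac{2z}{z^2+\gamma^2}
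=\frac{\Gamma_{q,d}'}{\Gamma_{q,d}}(\tfrac12+z)+\frac{F_b'}{F_b}(\tfrac12+z).
\]
Integrate in $z$ and continue analytically.
\end{proof}

\subsection{Replacing an integral by a sum over primes}

For a compactly supported function $\phi$, put
\[
\mathcal E(\phi,t)=\sum_p\frac{\log p}{p}\phi(\log p)p^{it}-\int_0^\infty\phi(u)e^{itu}du .
\]

\begin{lemma}\label{le:primes}
Suppose that $\zeta(s)\ne0$ for $\Re s>\Theta$, where $\frac12\le\Theta<1$. Let $v\ge2$, and let $\phi\in C^2(\R)$ be supported in $[v-1,v+1]$, with $\phi,\phi',\phi''\ll1$. Then
\[
\mathcal E(\phi,t)\ll\min\big(1,\ e^{-(1-\Theta)v}\log(2+|t|)\big).
\]
\end{lemma}

\begin{proof}
The first bound is Chebyshev's. For the second, include the higher prime powers, at a cost of $O(e^{-v/2})$. The explicit formula for $\zeta$ then gives $-\sum_\rho\int\phi(u)e^{(\rho-1+it)u}du$, summed over all zeros. The trivial zeros contribute $O(e^{-3v})$. Two integrations by parts bound the term of a non-trivial zero by $O(e^{-(1-\Theta)v}(1+|\gamma+t|)^{-2})$. Finally, $\sum_\gamma(1+|\gamma+t|)^{-2}\ll\log(2+|t|)$.
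\end{proof}

The next lemma says that the primes can reproduce any fluctuation of the zeros that has no low frequencies. The error is much smaller than $\omega$.

\begin{lemma}\label{le:gap}
Assume \eqref{eq:Q}. Let $0<a\le1$ and $ad\ge256$, and let $q$ be large in terms of $d$. Let $r$ be real, odd and bounded, with $\hat r=0$ on $(-a,a)$, and put $\eta=\|r\|_\infty q^{-a/64}$. There are real numbers $b_p$ and an even function $D$ such that
\[
(r\circ\vartheta)'=\Phi(b)+D,\qquad b_p\ll\eta p^{-7/16},\qquad D(t),D'(t)\ll\eta\log^{1/2}(2+|t|).
\]
The implied constants depend only on $a$ and $d$. Both $b_p$ and $D(t)$ are continuous under bounded almost everywhere convergence of $r$.
\end{lemma}

\begin{proof}
Let $W(t)=\pi^{-1/2}e^{-t^2}$ and
\[
V(m,u)=\int_\R r(\vartheta(t))W(t-m)\sin(ut)\,dt\qquad(m,u\in\R).
\]
We claim that, for $j=0,1,2$,
\begin{equation}\label{eq:V}
\partial_u^jV(m,u)\ll\|r\|_\infty(2+|m|)^j\min\Big(1,\ e^{|u|/4}\big(q(2+|m|)^d\big)^{-a/8}\Big).
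\end{equation}
The first bound is clear. For the second, convolving with Fej\'er kernels and passing to the limit, we may suppose that $\hat r$ has compact support. Then $r=r_++r_-$, where $r_\pm$ is entire, has spectrum in $\pm[a,\infty)$, and is bounded in each half-plane $\pm\Im z\ge-H$.

Let $\chi$ be smooth, equal to $0$ below $3a/4$ and to $1$ above $7a/8$. The function $r_+(\cdot+iv)$ is the convolution of $r$ with the inverse Fourier transform of $\chi(\alpha)e^{-2\pi\alpha v}$. For $v\ge1$ this kernel has $L^1$ norm $O_a(e^{-\pi av})$, by two integrations by parts. By \eqref{eq:omega}, $\Im\vartheta(t+iv)=v\omega(t)+O(1)$ for $|v|\le1/4$. Hence
\[
r_+(\vartheta(t+i/4))\ll\|r\|_\infty\big(q(2+|t|)^d\big)^{-a/8},
\]
and likewise for $r_-$ on $\Im t=-1/4$. Moving the two integrals to these lines proves \eqref{eq:V}.

Put $G(u)=u\int_\R V(m,u)\,dm$. Using $\min(1,X)\le X^{1/8}$ and $ad\ge256$, we get
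\begin{equation}\label{eq:G}
G^{(j)}(u)\ll\eta(1+|u|)e^{|u|/32}\qquad(j=0,1,2).
\end{equation}
Since $\int W=1$ and $h'(t)=-\int ug(u)\sin(ut)\,du$, Fubini's theorem gives
\begin{equation}\label{eq:pairing}
\langle(r\circ\vartheta)',h\rangle=2\int_0^\infty g(u)G(u)\,du .
\end{equation}
With a fixed smooth partition of unity, write $G=\sum_{j\ge1}G_j$ on $[0,\infty)$, where $G_j$ is supported in $[j-1,j+1]$. Define
\[
b_p=-\frac{G(\log p)}{\sqrt p},\qquad D(t)=-\frac1\pi\sum_{j\ge1}\Re\,\mathcal E(G_j,t).
\]
The bound for $b_p$ follows from \eqref{eq:G}. Apply Lemma \ref{le:primes} to $G_j$ and $uG_j$, treating $j=1$ trivially. This gives
\[
D(t),D'(t)\ll\eta\sum_je^{j/16}\min\big(1,e^{-j/8}\log(2+|t|)\big)\ll\eta\log^{1/2}(2+|t|).
\]
As $\int h(t)\cos(ut)\,dt=2\pi g(u)$, we have $\langle D,h\rangle=2\int_0^\infty gG-\langle\Phi(b),h\rangle$. With \eqref{eq:pairing}, this is the required identity. The continuity follows from dominated convergence at each step.
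\end{proof}

\subsection{The zeros as a fixed point}

Fix a real, even Schwartz function $K_0$ whose Fourier transform equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $K(y)=aK_0(ay)$. The construction starts from the following data, where $B\ge1$ and $0<\delta\le2/5$.
\begin{itemize}
\item A sequence $0<x_1\le x_2\le\cdots$. We let $N(y)$ be the odd extension of its counting function, and require that $\sigma(y)=N(y)-y$ satisfy $|\sigma|\le B$.
\item A real, odd, measurable function $R_0$ with $|R_0|\le B$.
\item Real numbers $b_p^0$ with $|b^0_p|\le\frac14p^{-\delta}$.
\item A real, even, continuous function $D_0(t)\ll\log^{3/5}(2+|t|)$.
\end{itemize}
The last three are zero except in Section \ref{se:zeta}.

\begin{proposition}\label{pr:fixed}
Assume \eqref{eq:Q}. There is an absolute $c>0$ with the following property. Let $0<a\le c/B$ and $d\ge256/a$, and let $q$ be sufficiently large. Then there are an odd $C^1$ function $Z$ with $\frac12\le Z'\le\frac32$, and numbers $|b^1_p|\le\frac14p^{-2/5}$ supplied by Lemma \ref{le:gap}, such that the measure
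\[
\mu=\sum_{n\ge1}(\delta_{\gamma_n}+\delta_{-\gamma_n}),\qquad Z(\vartheta(\gamma_n))=x_n,
\]
satisfies
\begin{equation}\label{eq:mu}
\mu=\omega+\Phi(b^1)+Q_{b^0+b^1}+R_0'-D_0 .
\end{equation}
If $R_0=0$ and $\int_0^Y|K'*\sigma|=o(Y)$, then also $\int_0^Y|Z'-1|=o(Y)$.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of pairs $(E,w)$ of real continuous functions, with $E$ even and $w$ odd, such that
\begin{gather*}
|E(t)|\le\omega(t)^{2/3},\qquad|E(t)-E(t')|\le\Big|\int_t^{t'}\omega^{2/3}\Big|,\\
|w(y)|\le2B\|K\|_1,\qquad|w(y)-w(y')|\le\tfrac14|y-y'|.
\end{gather*}
This set is convex, and it is compact for locally uniform convergence. Given $(E,w)\in\mathcal K$, define
\[
e=\frac{E-D_0}{\omega}\circ\vartheta^{-1},\qquad Z(y)=y+\int_0^ye+w(y),\qquad
f=\sigma\circ Z-R_0\circ\vartheta^{-1}.
\]
For large $q$ we have $|e|\le\frac14$, and $e(y)\to0$ as $y\to\infty$. So the slopes of $Z$ lie in $[\frac12,\frac32]$. Also $f$ is odd and $|f|\le2B$.

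The function $r=f-K*f$ is $O(B)$, and $\hat r=0$ on $(-a,a)$. Lemma \ref{le:gap} gives $(r\circ\vartheta)'=\Phi(b^1)+D$, with $|b_p^1|\le\frac14p^{-2/5}$ for large $q$. Put
\[
E^*=Q_{b^0+b^1}-D,\qquad w^*=-K*f .
\]
Both $E^*$ and its derivative are $O(\log^{1/2}(2+|t|))$, uniformly in $q$ and in $(E,w)$. Moreover $|(w^*)'|\le2aB\|K_0'\|_1\le\frac14$ if $c$ is small. Thus $(E^*,w^*)\in\mathcal K$ for large $q$.

This map of $\mathcal K$ to itself is continuous. If a sequence converges in $\mathcal K$, the functions $Z$ converge locally uniformly to a strictly increasing function. As $\sigma$ has only countably many discontinuities, $f$ and $r$ then converge boundedly almost everywhere. So $E^*$ and $w^*$ converge pointwise, and by equicontinuity they converge locally uniformly.

The Schauder--Tychonoff theorem now gives a fixed point. There $w=-K*f$ is smooth, so $Z$ is $C^1$, and $w+f=r$. The odd counting function of $\mu$ is
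\[
N(Z(\vartheta(t)))=(Z+\sigma\circ Z)(\vartheta(t))=\vartheta(t)+\int_0^t(E-D_0)+r(\vartheta(t))+R_0(t).
\]
Differentiating and using $E=Q_{b^0+b^1}-D$ gives \eqref{eq:mu}.

For the last statement, put $v=Z'-1=e-K'*(\sigma\circ Z)$. A change of variable gives
\[
K'*(\sigma\circ Z)(y)-(K'*\sigma)(Z(y))=\int_\R\sigma(Z(u))\big[K'(y-u)-K'(Z(y)-Z(u))Z'(u)\big]du .
\]
By the mean value theorem, the bracket is
\[
\ll\frac{a^2}{(1+a|y-u|)^4}\Big(|v(u)|+a\Big|\int_u^y|v|\Big|\Big).
\]
Therefore
\[
|v(y)|\le|e(y)|+|K'*\sigma|(Z(y))+O\Big(Ba^2\int_\R\frac{|v(u)|\,du}{(1+a|y-u|)^3}\Big),
\]
with an absolute implied constant. The number $M=\limsup Y^{-1}\int_0^Y|v|$ is finite, and averaging the last inequality gives $M\ll aBM$. If $c$ is small, then $M=0$.
\end{proof}

\subsection{Retrieving the local law}

\begin{proof}[Proof of Theorem \ref{th:class}]
Suppose that $\cP$ has gap $\theta$. Fix a non-negative Schwartz function $k_0$ of integral one, positive on $[-1,1]$, with $\hat k_0$ supported in $(-1,1)$. Put $k(x)=\theta k_0(\theta x)$.

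Almost surely $\sum_{x\in\cP}k(x-y)=1$ for all rational $y$. So every interval of length $1/\theta$ contains $O(1/\theta)$ points, and the identity extends to all real $y$. Integrating it over $y$ in an interval $I$ gives
\begin{equation}\label{eq:disc}
\#(\cP\cap I)-|I|=\sum_{x\in\cP}(1_I-1_I*k)(x)\ll1/\theta .
\end{equation}
(Bounds of this kind appear in \cite{GL}.) In the same way, if $2a<\theta$, then almost surely $\sum_{x\in\cP}K(x-y)=1$ for all $y$.

Take independent samples of $\cP$. From the $j$th sample keep the first $j$ non-negative points, and translate them by $z_j=1+j(j-1)/2$. Let $(x_n)$ list all the points obtained. By \eqref{eq:disc} we may take $B=O(1/\theta)$. Let $a$ be a sufficiently small absolute multiple of $\theta$.

Between $z_j$ and $z_{j+1}$, except within $O(1/\theta)$ of the ends, the sequence is a translate of the $j$th sample. Hence $K'*\sigma(y)$, which is bounded, tends to zero as the distance from $y>0$ to $\{z_j\}$ tends to infinity. So $\int_0^Y|K'*\sigma|=o(Y)$. By stationarity and the strong law of large numbers, almost surely
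\begin{equation}\label{eq:generic}
\frac1Y\int_0^Y\exp\Big(-\sum_ng(x_n-y)\Big)dy\longrightarrow A_\cP(g).
\end{equation}
This holds first for a countable dense set of $g$, and then for all $g$. Fix samples with all these properties.

Apply Proposition \ref{pr:fixed} with $R_0$, $b^0$ and $D_0$ zero, and with any $d\ge256/a$. By Lemma \ref{le:explicit}, $F_{b^1}$ is an entire lacunary $L$-function satisfying RH, and $Z(\tilde\gamma_n)=x_n$. For some $H$ depending on $g$,
\[
\sum_n\big|g(\tilde\gamma_n-y)-g(x_n-Z(y))\big|\ll\int_{y-H}^{y+H}|Z'-1| .
\]
Since $\int_0^Y|Z'-1|=o(Y)$, the substitution $y\mapsto Z(y)$ in \eqref{eq:generic} shows that the local law is $\cP$.

Conversely, let $F$ be lacunary of degree $d$, satisfying RH, with local law $\cP$. Write $-F'/F=\sum\Lambda_F(n)n^{-s}$, so that $\sum\Lambda_F(n)^2/n<\infty$. Let $k$ be Schwartz with $\hat k$ supported in $(-1/d,1/d)$. For $T\le t\le2T$, the explicit formula gives
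\[
\sum_\gamma k(\cL(\gamma-t))=\int k+o(1)-\frac1{2\pi\cL}\sum_\pm\sum_{n\le T}\frac{\Lambda_F(n)}{n^{1/2\pm it}}\hat k\Big(\pm\frac{\log n}{2\pi\cL}\Big).
\]
By the mean value theorem for Dirichlet polynomials, the last term has mean square $O(\cL^{-2})$. On the left, the zeros with $\cL|\gamma-t|>H$ contribute $O(1/H)$ on average. For the others, $\cL(\gamma-t)=\tilde\gamma-\vartheta(t)+o(1)$. Letting $T$ and then $H$ tend to infinity gives $\sum_{x\in\cP}k(x)=\int k$ almost surely.
\end{proof}

\subsection{Zeta-like functions}\label{se:zeta}

We now assume RH for $\zeta$ and prove Theorem \ref{th:sharp}. Each example has the Euler product $F=\zeta F_b$, so in this subsection its degree is $d+1$.

\begin{proof}[Proof of (i)]
Fix $\kappa$ with $1<\kappa<\min(2,1+\epsilon)$. We give the zeros near height $m$ an oscillation of frequency $u_m=\kappa\log m$.

Fix a real, even, non-zero $\phi\in C_c^\infty(-1,1)$, and put $\psi(t)=\int\phi(u)e^{iut}du$. Let $J$ and $A$ be absolute constants, chosen below, and let $M$ be a large power of two. The variable $m$ runs over the multiples of $J$ with $m\ge M$. Put
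\[
G_m(u)=Au\,\phi(u-u_m)\cos(mu),\qquad
R_m(t)=\frac A{2\pi}\sum_\pm\psi(t\pm m)\sin\big(u_m(t\pm m)\big).
\]
Then $\langle R_m',h\rangle=2\int_0^\infty gG_m$. With independent random signs $\epsilon_m$, define
\[
R_0=\sum_m\epsilon_mR_m,\qquad b_p^0=-\sum_m\epsilon_m\frac{G_m(\log p)}{\sqrt p},\qquad
D_0=\sum_m\epsilon_mD_m,
\]
where $D_m(t)=-\frac1\pi\Re\,\mathcal E(G_m,t)$ and the last series is summed in dyadic blocks. For every choice of signs, $|R_0|\ll A$.

\emph{Choice of the signs.} The sum for $b_p^0$ has $O(p^{1/\kappa})$ non-zero terms, and has none unless $p>M^\kappa/e$. By Hoeffding's inequality,
\[
b_p^0\ll p^{-1/2+1/(2\kappa)}\log^{3/2}p
\]
outside an event of probability $O(p^{-2})$. Put $\delta=(\kappa-1)/(4\kappa)$. With probability tending to one as $M\to\infty$, we have $|b_p^0|\le\frac14p^{-\delta}$ for all $p$.

Next let $X\ge M$ be a power of two. We claim that
\begin{equation}\label{eq:var}
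V_X(t):=\sum_{X\le m<2X}D_m(t)^2\ll\min\big(\log^4X,\ X^{1-\kappa}\log^4(X+|t|)\big).
\end{equation}
With $\phi_m(u)=u\phi(u-u_m)$ we have $|D_m(t)|\ll\sum_\pm|\mathcal E(\phi_m,t\pm m)|$. So the second bound follows from Lemma \ref{le:primes} with $\Theta=\frac12$.

For the first bound, the integral in $\mathcal E(\phi_m,\tau)$ is $O(\log X/(1+\tau^2))$. By Fourier inversion of $\phi$, the sum over primes is
\[
\ll\int|\psi(v)P(\tau-v)|\,dv,\qquad P(\tau)=\sum_{X^\kappa/e\le p\le e(2X)^\kappa}\frac{\log^2p}{p}\,p^{i\tau}.
\]
The discrete mean value theorem \cite[Theorem 9.4]{IK} gives $\sum_m|P(t\pm m-v)|^2\ll\log^4X$, uniformly in $t$ and $v$. This proves \eqref{eq:var}.

By Hoeffding's inequality,
\[
\Big|\sum_{X\le m<2X}\epsilon_mD_m(t)\Big|\le5\big(V_X(t)\log(X+|t|)\big)^{1/2}
\]
outside an event of probability $2(X+|t|)^{-12}$. With probability tending to one as $M\to\infty$, this holds for all $X$ and all $t\in X^{-3}\Z$. The sum has derivative $O(X\log^2X)$, so passing to all real $t$ costs $O(1/X)$.

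Now sum over $X$. Use the first bound in \eqref{eq:var} for $X\le(\log(3+|t|))^{5/(\kappa-1)}$, and the second for larger $X$. The series for $D_0$ converges locally uniformly, and its partial sums are $O_\kappa(\log^{3/5}(2+|t|))$. Fix $M$ and signs with these properties. As in Lemma \ref{le:gap}, we then have $R_0'=\Phi(b^0)+D_0$.

\emph{The function.} Apply Proposition \ref{pr:fixed} with $x_n=n$ and these data. Since $B$ is absolute, so is the lower bound on $d$. With $b=b^0+b^1$, the identity \eqref{eq:mu} becomes \eqref{eq:ef}. Thus $F=\zeta F_b$ is a zeta-like $L$-function satisfying RH.

\emph{Detecting the oscillation.} Take $g(u)=\phi(|u|-u_m)\cos(mu)$. Then $h(t)=h_m(t)+h_m(-t)$, where
\[
h_m(t)=\psi(t-m)\cos(u_m(t-m)).
\]
We test \eqref{eq:mu} against $h$ and let $m\to\infty$.
\begin{itemize}
\item The term $\omega$ gives $O(1)$, since $\int h_m=0$ and $\omega'\ll1$.
\item The terms $Q_b$ and $D_0$ give $o(\log m)$.
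\item We have $\Phi(b^1)=(r\circ\vartheta)'-D$, and $D$ gives $o(\log m)$. By \eqref{eq:G}, \eqref{eq:pairing} and one integration by parts, $(r\circ\vartheta)'$ gives $O(m^{-1}e^{u_m/16})=o(1)$.
\end{itemize}
The remaining term is
\[
\langle R_0',h\rangle=2A\sum_{m'}\epsilon_{m'}\int u\,\phi(u-u_m)\phi(u-u_{m'})\cos(mu)\cos(m'u)\,du .
\]
The term $m'=m$ has absolute value $(1+o(1))Au_m\int\phi^2$. Every other term is $O(Au_m|m-m'|^{-2})$. Choose $J$ so that these add up to at most half of the diagonal term.

The zeros of $\zeta$ contribute $O(\log m)$ to $\sum h_m(\gamma)$, with an absolute constant. So we may choose $A$ such that the zeros of $F$ satisfy
\begin{equation}\label{eq:large}
\Big|\sum_\gamma h_m(\gamma)\Big|\ge\log m\qquad\text{for all large }m .
\end{equation}

\emph{Pair correlation.} Put $\cL=(d+1)\log T/(2\pi)$, and let $\nu>0$ be small. Take a real, even Schwartz function $k$ with $0\le\hat k\le1$, such that $\hat k=1$ near $\pm\kappa/(d+1)$ and $\hat k$ is supported within $\nu$ of these points. Put $f=k*k$ and $U(t)=\sum_{0<\gamma\le T}k(\cL(t-\gamma))$. The left side of \eqref{eq:pair} equals $T^{-1}\int U^2$, and the right side is $O(\nu)$.

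Let $T/4\le m\le T/2$, with $T$ large. The frequencies of $h_m$ lie within $1$ of $\pm u_m$, so $h_m(\gamma)=\cL\int h_m(t)k(\cL(t-\gamma))\,dt$. Zeros outside $(0,T]$ contribute $o(1)$ to \eqref{eq:large}. The Cauchy--Schwarz inequality gives
\[
\log^2T\ll\cL^2\int|\psi(t-m)|\,U(t)^2dt .
\]
Summing over $m$ gives $\liminf T^{-1}\int U^2\gg d^{-2}$, independently of $\nu$. So \eqref{eq:pair} fails when $\nu$ is small.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\mu_\zeta$ count the ordinates of $\zeta$, with counting function $N_\zeta(t)$ for $t>0$. Let $\mu_2$ be the even measure with counting function $2\lfloor N_\zeta(t)/2\rfloor$. Then $\mu_\zeta-\mu_2=R_0'$, where $R_0$ is odd and $|R_0|\le1$.

Apply Proposition \ref{pr:fixed} with this $R_0$, with $b^0$ and $D_0$ zero, and with $x_{2j-1}=x_{2j}=2j$. We get
\[
\mu+\mu_2-\mu_\zeta=\omega+\Phi(b^1)+Q_{b^1}.
\]
By Lemma \ref{le:explicit} and the Hadamard product for $\zeta$, the function $\zeta F_{b^1}$ is an $L$-function satisfying RH, and $\mu+\mu_2$ counts its ordinates. Every mass of this measure is even.
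\end{proof}

\begin{proof}[Proof of (iii)]
Restrict $\cP$ to $[0,N)$, and add or delete points until exactly $N$ remain. By the ergodic theorem, the expected number of changes is $o(N)$. Extend the configuration periodically and translate it uniformly at random. By Poisson summation, the resulting process $\cP_N$ has gap $1/N$. Also $A_{\cP_N}(g_i)\to A_\cP(g_i)$. Fix $N$ so that these differences are less than $\epsilon/2$.

For every large $d$, the proof of Theorem \ref{th:class} gives $F_b$ of degree $d$ with local law $\cP_N$. Multiplying by $\zeta$ adds zeros of density $1/(d+1)$, and dilates the unfolded zeros locally by $1+1/d+o(1)$. For large $Y$ this changes $A(g_i;Y)$ by $O_{g_i}(1/d)$. It remains to take $d$ large.
\end{proof}

\section{Random matrix theory}

The eigenangles of a Haar distributed matrix in $U(N)$, scaled to lie on $\R/N\Z$, form a determinantal process. Its correlation functions and their limits are
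\[
\rho^N_k(x)=\det_{k\times k}\frac{\sin\pi(x_i-x_j)}{N\sin(\pi(x_i-x_j)/N)},\qquad
\rho_k(x)=\det_{k\times k}S(x_i-x_j).
\]
We write $\mathbb P_N$ for its law, and refer to \cite{So} for standard facts on determinantal processes. The periodic extension of this process has gap $1/N$. To prove Theorem \ref{th:gue}, we perturb $\mathbb P_N$ so that $\rho_k^N$ becomes exactly $\rho_k$ at distances up to $R$.

Implied constants in this section depend only on $n$ and $R$. We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

\subsection{Two estimates for $U(N)$}

\begin{lemma}\label{le:close}
If $k\le n$ and $x\in[0,R]^k$, then $\rho_k^N(x)-\rho_k(x)\ll N^{-2}\Delta(x)^2$ for large $N$.
\end{lemma}

\begin{proof}
On any fixed complex polydisc, the difference is holomorphic and $O(N^{-2})$. It is symmetric and vanishes when two variables coincide, so it is divisible by $\Delta^2$. Bound the quotient by its maximum on the torus $|x_j|=R+j$, where $|\Delta|\ge1$.
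\end{proof}

Put $H=2R+3$ and $I=[0,(n+1)H]$. Let $I'$ be $I$ extended by one unit at each end.

\begin{lemma}\label{le:dom}
There is $c_1>0$ such that, for all large $N$,
\[
\mathbb P_N\ge c_1\,\Delta(x)^2dx\otimes\lambda_N .
\]
Here $x$ runs over the $n$-point subsets of $I$, and $\lambda_N$ is a probability measure on configurations of $N-n$ points outside $I'$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the event that $I'$ contains exactly $n$ points and that all of them lie in $I$. Its probability tends to the corresponding probability for the sine process. That limit is positive. Indeed, the sine kernel restricted to $I'$ is an operator $S_{I'}$ of norm less than one, and the $n$-point Janossy density is at least $\det(1-S_{I'})\rho_n$. So $\mathbb P_N(\mathcal A)\gg1$.

Let $y_l$ be the points outside $I'$, and put $w(x)=\prod_l\sin^2(\pi(x-y_l)/N)$. For $x\in I$, the derivative $(\log w)'(x)$ is the linear statistic of the function
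\[
h_x(y)=\frac{2\pi}N\cot\frac{\pi(x-y)}N\,1_{y\notin I'} .
\]
Its mean is $\int h_x\ll1$, and its variance is at most $\int h_x^2\ll1$. Hence $\mathbb E\int_I|(\log w)'|\ll1$. By Markov's inequality there is a constant $C_1$ such that, with probability $\gg1$, both $\mathcal A$ and $\max_Iw\le C_1\min_Iw$ hold.

Given $\mathcal A$ and the $y_l$, the remaining points have density proportional to
\[
\prod_{i<j}\sin^2\frac{\pi(x_i-x_j)}N\prod_iw(x_i).
\]
When $\max_Iw\le C_1\min_Iw$, this probability density is $\gg\Delta(x)^2$. Take $\lambda_N$ to be the law of the $y_l$ conditioned on both events.
\end{proof}

\subsection{Exact correlations on a circle}

\begin{proposition}\label{pr:circle}
For large $N$ there is a rotation invariant law of $N$ points on $\R/N\Z$ whose $k$-point correlation function equals $\rho_k$ on configurations of diameter at most $R$, for all $k\le n$.
\end{proposition}

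\begin{proof}
Call $u=\{0<u_2<\dots<u_k\le R\}$ a $k$-\emph{shape}, with measure $du=du_2\cdots du_k$. The expected number of $k$-element subsets that are translates of a shape in $du$ is $N\rho_k^N(u)\,du$ under $\mathbb P_N$. We have to change this by $\delta_k(u)\,du$, where
\[
\delta_k(u)=N\big(\rho_k(u)-\rho_k^N(u)\big)\ll N^{-1}\Delta(u)^2
\]
by Lemma \ref{le:close}.

Let $2\le k\le j\le n$, and let $g$ be a function on $j$-shapes. Each $k$-element subset of a $j$-shape is a translate of a $k$-shape. Push $g(u)\,du$ forward under each of these $\binom jk$ maps, add the results, and call the density $T_{jk}g$. Then $T_{kk}$ is the identity, and $g\ll\Delta^2$ implies $T_{jk}g\ll\Delta^2$. So the triangular system
\[
\sum_{j=k}^nT_{jk}g_j=\delta_k\qquad(2\le k\le n)
\]
has a solution with $g_j\ll N^{-1}\Delta^2$. Give the single $1$-shape $\{0\}$ the mass $g_1=-\sum_{j\ge2}\int g_j$.

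Let $s_i$ be independent and uniform on $[iH,iH+1]$, for $1\le i\le n$. To a $j$-shape $u$ attach the random $n$-point set
\[
(s_1+u)\cup\{s_2,\dots,s_{n-j+1}\}\subset I .
\]
Integrate its law against $g_j(u)\,du$, and sum over $1\le j\le n$. This gives a signed measure $\nu$ on the $n$-point subsets of $I$, of total mass zero and with density $O(N^{-1}\Delta^2)$. By Lemma \ref{le:dom}, $\mathbb P_N+\nu\otimes\lambda_N$ is a probability measure for large $N$.

Under $\nu\otimes\lambda_N$, a subset with at least two points and diameter at most $R$ lies either outside $I'$ or inside $s_1+u$. Subsets of the first kind contribute nothing, because $\nu$ has mass zero. Those of the second kind with $k$ points contribute $\sum_jT_{jk}g_j=\delta_k$. A uniform random rotation now gives the required law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gue}]
Extend the process of Proposition \ref{pr:circle} periodically to $\R$. By Poisson summation it has gap $1/N$. By Theorem \ref{th:class}, it is the local law of an entire $L$-function satisfying RH. The unfolded zeros in that construction have a bounded number of points in each unit interval.

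Let $\chi$ be continuous and compactly supported, with $\int\chi=1$. On configurations with this bound, the functional $\sum^*\chi(x_1)f(x_1,\dots,x_k)$ is bounded and continuous. Its average over the translates of the unfolded zeros by $y\in[0,Y]$ differs by $O(1/Y)$ from the normalized sum in the theorem. That average converges to the expectation of the functional under the local law. By Proposition \ref{pr:circle}, this expectation is the stated integral of $f\rho_k$.
\end{proof}

\end{document}
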